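# Sharp Bounds for the Higgs Self-Coupling at the LC

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear $e^+e^-$ collider (LC) would measure the Higgs coupling to gauge bosons, $\kappa_V$, in its first stage and the self-coupling, $\kappa_\lambda$, in a later one. We determine how the first restricts the second at tree level, for any number of doublets and singlets with a stable vacuum and bounded quartic couplings. The allowed region is found in closed form, exactly apart from a thin strip along part of its upper edge. The usual unitarity criterion gives $\kappa_\lambda-1\le(8\pi v^2/m_h^2)(1-\kappa_V^2)$ and a lower bound linear in the mixing angle. Near $\kappa_V=1$ both are optimal to a few per cent. With triplets, $\kappa_V=1$ no longer forces $\kappa_\lambda=1$.

## 1 Introduction

Higgs physics is the central motivation for a linear $e^+e^-$ collider. In his summary of the LCWS 2011, Heinemeyer argued that the Higgs profile cannot be completed in any model without such a machine, that its precision might tell models apart, and that it could be built in stages [1]. A current proposal foresees a 1% measurement of $\sigma(e^+e^-\to Zh)$ at 250 GeV and an 11% measurement of the self-coupling at 550 GeV [2].

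The argument of Ref. [1] is qualitative. To make it quantitative, one must know how much freedom the first measurement leaves for the second. This has been studied model by model, largely with parameter scans [3–6]. Near the Standard Model (SM) limit, the shift of $\kappa_\lambda$ is known to be quadratic in the mixing angle for one extra singlet [4,7], and negative and linear for one heavy extra doublet [8]. The closest general statement is the estimate $|\delta\kappa_\lambda/\delta\kappa_V|\lesssim600$ of Durieux, McCullough and Salvioni [9]. It includes loop effects, but rests on power counting and assumes heavy new states and no fine-tuning.

Here we prove tree-level bounds for all doublet–singlet sectors at once, with no assumption on masses, tuning, CP or discrete symmetries. We also construct potentials that reach the bounds. To our knowledge no such result was available. Global stability has been used before to bound cubic parameters of singlet models [10], and sums of squares have been used to certify boundedness from below [11]. The new step is to restrict the potential to a plane through two gauge-equivalent vacua. On that plane every stable potential is a sum of squares.

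## 2 Progress on the self-coupling

Let $\phi$ collect the canonically normalized real components of any number of $Y=1/2$ doublets and of singlets. Let $V(\phi)$ be a gauge-invariant polynomial of degree at most four, with quartic part $V_4=\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d/24$. The observed boson $h$ is a neutral mass eigenstate, and $V\supset\kappa_\lambda m_h^2h^3/(2v)$. Its $WW$ and $ZZ$ couplings are $\kappa_V>0$ times their SM values. We write
$$\kappa_V=c=\cos\alpha,\qquad s=\sin\alpha\ge0 .$$
We set $\epsilon=0$ if no physical scalar is lighter than $h$, and $\epsilon=1$ otherwise. All statements refer to tree level.

We use the following conditions.

- **(S)** The electroweak vacuum is a global minimum of $V$.
- **(P)** $V_4(\phi)\le r^2m_h^2|\phi|^4/(8v^2)$. Thus the quartic coupling in any direction is at most $r^2$ times its SM value.
- **(U)** The high-energy $s$-wave scattering matrix has eigenvalues $|a_0|\le1/2$, the standard form of the criterion of Ref. [12]. Equivalently, $|\lambda_{abcd}T_{ab}T_{cd}|\le16\pi\,\mathrm{tr}\,T^2$ for all real symmetric $T$.

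For $v=246$ GeV and $m_h=125$ GeV, define
$$r_U=\sqrt{4\pi}\,\frac{v}{m_h}\simeq6.98,\qquad r_D=\sqrt{\frac{8\pi}{3}}\,\frac{v}{m_h}\simeq5.70 .$$
Taking $T=\phi\phi^T$ shows that (U) implies (P) with $r=\sqrt2\,r_D\simeq8.06$. Finally, let
$$\kappa_\pm=c\cos2\alpha\pm\sin2\alpha\sqrt{r^2-c^2},\qquad \kappa_0=c\,(\cos2\alpha+2r^2s^2),\qquad \Delta=\frac{s^2}{2c}+2\epsilon cs^2 .$$

**Theorem 1.** Let $r\cos2\alpha\ge c$, which holds for instance if $\kappa_V\ge0.9$ and $r\ge1.5$.

(a) Conditions (S) and (P) imply $\kappa_-\le\kappa_\lambda\le\kappa_+$.

(b) They also imply $\kappa_\lambda\le\kappa_0+\Delta$.

(c) Models obeying (S) and (P), with at most two doublets and one real singlet, realize every value in $[\kappa_-,\kappa_+]$ if $\tan\alpha>1/r$, and every value in $[\kappa_-,\kappa_0]$ if $\tan\alpha\le1/r$.

The lower edge of the region is therefore exact, and so is the upper edge for $\tan\alpha>1/r$. For smaller angles the upper edge is located to within $\Delta\le(1+4\epsilon)/(2r^2)$. This is below $0.008$ for $r=8$ and $\epsilon=0$.

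**Theorem 2.** Assume (S), (U) and $c\ge1/\sqrt2$.

(a) We have $c\cos2\alpha-r_U\sin2\alpha\le\kappa_\lambda\le1+2(r_U^2-1+\epsilon)s^2$.

(b) We also have $\kappa_\lambda\ge1-2r_Ds-O(s^2)$, with a constant independent of the model.

(c) For small $s$ there are such models with $\epsilon=0$ and $\kappa_\lambda=1+(2r_U^2-\frac72)s^2+O(s^4)$. There are others with $\kappa_\lambda=1-2\sqrt{r_D^2-1}\,s+O(s^2)$.

At leading order, the largest enhancement for $\epsilon=0$ thus lies between $93.8\,s^2$ and $95.4\,s^2$. The largest reduction lies between $11.2\,s$ and $11.4\,s$.

**Theorem 3.** Assume (S) and (P) with $r\ge1$.

(a) With one doublet and any number of singlets, $\kappa_\lambda\ge c^3-rs^2$, and this value is attained.

(b) With any number of doublets and no singlets, $\kappa_\lambda\le c^3+(2c+r)s^2$. Under (U) one may take $r=r_D$ here.

**Theorem 4.** Let $r\ge2$ and $1\le\kappa<3-4/r^2$. There is a model with one doublet, custodial triplets and one singlet that obeys (S) and (P) and has $\kappa_\lambda=\kappa$, while $\rho=1$ and all $hWW$, $hZZ$ and $hf\bar f$ couplings take exactly their SM values.

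### Theory:

**• Reduction to a plane.** Shift the singlets so that their vacuum values vanish, set $V=0$ in the vacuum, and define
$$U(\phi)=\frac{8V(v\phi)}{m_h^2v^2}.$$
The vacuum is now a unit vector $n$. Condition (S) reads $U\ge0$, and (P) reads $U_4\le r^2|\phi|^4$.

Let $\mathcal M$ be the squared-mass matrix in units of $m_h^2$, and write $\mathcal M[\xi]=\xi\cdot\mathcal M\xi$. Regarding $h$ as a unit vector, we have
$$\mathcal Mh=h,\qquad n\cdot h=c,\qquad U(n+th)=4t^2+4\kappa_\lambda t^3+O(t^4).$$

The element $\sigma=-1$ of $SU(2)_L$ reverses all doublets and fixes all singlets. Hence $-n$ is a second zero of $U$. If $s=0$, then $U(xn)=(x^2-1)^2$ and $\kappa_\lambda=1$. From now on $s>0$.

Let $w\neq0$ be orthogonal to $n$. On the plane spanned by $n$ and $w$, the function $U$ is a non-negative polynomial of degree at most four in two variables. Hilbert's theorem [13] states that any such polynomial is a sum of three squares of real polynomials of degree at most two. For $\xi$ in the plane we can therefore write
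$$U(n+\xi)=|2J\xi+q(\xi,\xi)|^2 ,\tag{1}$$
where $J$ is linear, $q$ is symmetric bilinear, and both take values in $\mathbb R^3$. There is no constant term because $U(n)=0$. Comparing powers of $\xi$, and using $U(-n)=0$, gives
$$\xi\cdot\mathcal M\xi'=J\xi\cdot J\xi',\qquad U_4(\xi)=|q(\xi,\xi)|^2,\qquad Jn=q(n,n).\tag{2}$$

Around the second vacuum, (1) becomes
$$U(-n+\xi)=|2J\xi-4q(n,\xi)+q(\xi,\xi)|^2 .$$
This must equal $U(n+\sigma\xi)$, so
$$|J\xi-2q(n,\xi)|^2=\mathcal M[\sigma\xi].\tag{3}$$
For $\xi=-cn+w$ this reads
$$|J(cn+w)-2q(n,w)|^2=\mathcal M[cn+\sigma w].\tag{4}$$

Now write $h=cn+se$ with a unit vector $e\perp n$, and choose $w=se$. Define
$$f=Jh,\qquad g=q(n,e),\qquad p=\tfrac12\,[q(n,n)+q(e,e)] .$$
By (2), $|f|=1$ and $f\cdot q(n,n)=h\cdot\mathcal Mn=c$. The cubic term of (1) gives
$$\kappa_\lambda=f\cdot q(h,h)=c^3+2cs\,f\cdot g+s^2f\cdot q(e,e)=c\cos2\alpha+2s\,f\cdot(cg+sp).\tag{5}$$

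Split $se=u+z$ into its doublet part $u$ and its singlet part $z$, and put $\mu=\mathcal M[u]-|u|^2$. Since $u\cdot\mathcal Mh=|u|^2$, we have for real $\tau$
$$\mathcal M[h+\tau u]=1+\tau(\tau+2)|u|^2+\tau^2\mu .\tag{6}$$
Equation (4) becomes $|f-2sg|^2=\mathcal M[h-2u]=1+4\mu$. This is the sum rule
$$s\,f\cdot g=s^2|g|^2-\mu .\tag{7}$$

The vectors $h$, $n$ and $z$ are orthogonal to the Goldstone directions, and hence so is $u$. Therefore $\mu\ge0$ if no physical scalar is lighter than $h$. In any case $\mu\ge-|u|^2\ge-s^2$. Thus
$$\mu\ge-\epsilon s^2 .\tag{8}$$

**• Proof of Theorem 1(a).** We use the lowest case of the Bernstein–Szegő inequality. For $\xi_\theta=n\cos\theta+e\sin\theta$, the function $Q(\theta)=f\cdot q(\xi_\theta,\xi_\theta)$ has the form $Q_0+Q_1\cos(2\theta-\theta_0)$.

By (2) and (P), $|Q|\le r$, so $|Q_0|+|Q_1|\le r$. It follows that
$$Q^2+\tfrac14Q'^2=Q_0^2+2Q_0Q_1\cos(2\theta-\theta_0)+Q_1^2\le r^2 .$$
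For every $r'>r$, the derivative of $\arcsin(Q/r')$ therefore has modulus at most 2. We have $Q(0)=c$ and $Q(\alpha)=\kappa_\lambda$. Letting $r'\to r$ gives
$$\Big|\arcsin\frac{\kappa_\lambda}{r}-\eta\Big|\le2\alpha,\qquad\eta=\arcsin\frac cr .$$
The hypothesis $r\cos2\alpha\ge c$ says that $\eta+2\alpha\le\pi/2$. Hence $\kappa_\lambda$ lies between the two values $r\sin(\eta\pm2\alpha)=\kappa_\pm$. ∎

**• Proof of Theorem 1(b).** On the unit vectors $(n\pm e)/\sqrt2$ the form $q$ takes the values $p\pm g$. Therefore
$$|p\pm g|\le r,\qquad|p|^2+|g|^2\le r^2.\tag{9}$$
Inserting (7), (8) and (9) into (5) gives
$$\kappa_\lambda\le c\cos2\alpha+2s^2\big(cr^2-c|p|^2+|p|\big)+2\epsilon cs^2 .$$
The claim follows from $|p|-c|p|^2\le1/(4c)$. ∎

**• Proof of Theorem 1(c).** For $s>0$ the hypothesis gives $r>1$. Let $X,Y\in\mathbb R^4$ be two doublets and $S$ a real singlet. Every $O(4)$-invariant potential is gauge invariant. The potentials below are non-negative and vanish at $X=n$, $Y=0$, $S=0$, so they obey (S). The unbroken $O(3)$ forbids mixing between the fields $(x,y,S)$, defined by $X=(1+x)n$ and $Y=yn$, and the other components.

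Put $k=\pm\sqrt{1-c^2/r^2}$. We will use the identities
$$r^2k^2-s^2=r^2-1,\qquad r^2s^2-k^2=(r^2-1)\Big(s^2-\frac{c^2}{r^2}\Big).\tag{10}$$

*The values $\kappa_\pm$.* Take
$$\frac{U}{r^2}=(X^2-Y^2-S^2-1+2l_1S)^2+4(X\!\cdot\!Y+l_2S)^2+4|SX+l_3Y|^2+4\big[X^2Y^2-(X\!\cdot\!Y)^2\big].\tag{11}$$
Here $U_4=r^2(X^2+Y^2+S^2)^2$, so (P) holds. In the fields $(x,y,S)$ the potential has the form (1), with
$$J=r\begin{pmatrix}1&0&l_1\\0&1&l_2\\0&l_3&1\end{pmatrix},\qquad q=r\,(x^2-y^2-S^2,\ 2xy,\ 2xS).$$
For $0<\beta<\pi/2$, consider the unit vectors
$$h=(c,\ s\cos\beta,\ s\sin\beta),\qquad f=(c/r,\ k\cos\beta,\ k\sin\beta).$$
The equation $Jh=f$ fixes $l_1,l_2,l_3$. To obtain $\mathcal Mh=h$ we need $J^Tf=h$.

The first component of this equation holds identically. The second is
$$rsk\cos2\beta+k^2\sin^2\beta=s^2\cos^2\beta,\qquad\text{that is,}\qquad\tan^2\beta=\frac{s\,(rk-s)}{k\,(rs-k)} .$$
The third then follows from $h\cdot J^Tf=|f|^2=h\cdot h$.

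The expression for $\tan^2\beta$ is positive for $k<0$. By (10), it is also positive for $k>0$ if $\tan\alpha>1/r$. In both cases
$$\kappa_\lambda=f\cdot q(h,h)=c\cos2\alpha+rk\sin2\alpha=\kappa_\pm .$$

*The value $\kappa_0$.* Omit $Y$. For real $F$ and $0\le G<1/s$, take
$$U=\big[E(X^2-1)+FS^2+2lS\big]^2+4G^2X^2S^2,\tag{12}$$
with $\omega=\sqrt{1-s^2G^2}$, $E=c/\omega$ and $l=(\omega-cE)/s$.

For $h=(c,s)$ in the $(x,S)$ plane we get $Jh=(\omega,sG)$. Thus $\mathcal M[h]=1$ and $n\cdot\mathcal Mh=c$, which together give $\mathcal Mh=h$. The self-coupling is
$$\kappa_\lambda=c^3+2cs^2G^2+s^2\omega F .\tag{13}$$
If $\tan\alpha\le1/r$, choose $G=r$ and $F=-E$, so that $\kappa_\lambda=\kappa_0$. By (10), $r^2s^2\le k^2$, which is equivalent to $E\le r$. Hence $U_4=E^2(X^2-S^2)^2+4r^2X^2S^2$ obeys (P).

*Intermediate values.* For any unit vector $h=(c,a,b)$, the potential
$$U=\big[c(X^2-Y^2+S^2-1)+2aX\!\cdot\!Y+2bS\big]^2$$
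has $U_4\le|\phi|^4$, $\mathcal Mh=h$ and $\kappa_\lambda=c$. Form convex combinations with (11) or (12), using the same $h$ and dropping $Y$ in the second case. They preserve the vacuum, (S), (P) and $\mathcal Mh=h$. Since $\kappa_\lambda$ is linear in $U$, they cover all values between $c$ and either endpoint. ∎

**• A consequence of unitarity.** Assume (S) and (U). Let $\phi$ be a neutral unit vector whose singlet part has squared length $y\le1/2$. We claim that
$$U_4(\phi)\le\min\big\{r_U^2,\ r_D^2(1+2y)\big\}.\tag{14}$$

After a change of basis, $\phi$ lies in the span of one doublet $X$ and one real singlet $S$. On this span gauge invariance gives
$$U_4=2r_D^2\,\big(AX^4+6BX^2S^2+CS^4\big),$$
and $A,C\ge0$ by (S). The quadratic form $\lambda_{abcd}T_{ab}T_{cd}/16\pi$ has eigenvalue $2A/3$ on traceless $XX$ states and $2B$ on $XS$ states. On the two $O(4)$-invariant states it is
$$\begin{pmatrix}2A&2B\\2B&C\end{pmatrix}.\tag{15}$$
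Testing (15) on $(1,0)$ and $(1,1)$, condition (U) gives $A\le1/2$ and $2A+4B+C\le2$. With $x=1-y$, we obtain
$$Ax^2+6Bxy+Cy^2\le3xy+Ax(x-3y)+Cy\big(y-\tfrac32x\big)\le\max\big\{3xy,\ \tfrac12x(1+2y)\big\}.$$
Both entries of the maximum are at most $3/4$ and at most $1/2+y$. Since $r_U^2=\frac32r_D^2$, this proves (14).

**• Proof of Theorem 2(a).** The vectors $(n\pm e)/\sqrt2$ have $y\le1/2$. By (14), the inequalities (9) hold with $r=r_U$. Since $c\ge s$,
$$|cg+sp|=\tfrac12\big|(c+s)(p+g)-(c-s)(p-g)\big|\le c\,r_U .$$
Together with (5), this is the lower bound.

The proof of Theorem 1(b) used (P) only through (9). It therefore gives $\kappa_\lambda\le cK+\Delta$ with $K=1+2(r_U^2-1)s^2$. Moreover $(1+c)/(2c)\le1+s^2\le K$, so $s^2/(2c)\le(1-c)K$. Hence $\kappa_\lambda\le K+2\epsilon s^2$. ∎

**• Proof of Theorem 2(b).** Equations (5) and (7) give
$$\kappa_\lambda\ge c^3-2c\mu-\sqrt2\,r_Ds^2 ,$$
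so it suffices to bound $\mu$ from above.

Apply the reduction to a second plane, with $w=\sqrt2\,u+z$, and call the resulting maps $J'$ and $q'$. Put $f'=J'(cn+w)$ and $g'=q'(n,w)$. The vectors $(n\pm w/|w|)/\sqrt2$ have $y=|z|^2/(2|w|^2)$. The argument for (9), combined with (14), gives
$$|g'|^2\le r_D^2\big(|w|^2+|z|^2\big)=2r_D^2s^2 .$$
By (2), (4) and (6),
$$|f'|^2=1+|u|^2+(\sqrt2-1)^2\mu,\qquad|f'-2g'|^2=1+|u|^2+(\sqrt2+1)^2\mu .$$
The difference and the mean of these equations are
$$\sqrt2\,\mu=-g'\cdot(f'-g'),\qquad|f'-g'|^2+|g'|^2=1+|u|^2+3\mu .$$
The Cauchy–Schwarz inequality now yields $\mu^2\le r_D^2s^2(1+s^2+3\mu)$. Therefore
$$\mu\le r_Ds\sqrt{1+s^2}+3r_D^2s^2 ,$$
which proves the claim. ∎

**• Proof of Theorem 2(c).** For the enhancement, use (12) with $F=0$ and $G^2=r_U^2-1$. Then $A=3E^2/(4r_U^2)$, $B=G^2/(2r_U^2)$ and $C=0$. By (15) and the eigenvalues listed before it, (U) reduces to $4B^2\le1-2A$. This holds for small $s$, where $E\to1$. The second scalar is heavier than $h$ because $\mathcal M[n]=E^2>1$. Equation (13) gives the stated value.

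For the reduction, take two doublets with
$$V_4=\frac\lambda2\big(|\Phi_1|^2-|\Phi_2|^2\big)^2+2\lambda\big(|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2\big),\qquad\lambda=\frac{8\pi}3 .$$
In standard notation, $\lambda_1=\lambda_2=\lambda_3=\lambda$, $\lambda_4=-2\lambda$ and $\lambda_{5,6,7}=0$. For $\lambda_1=\lambda_2$ and $\lambda_{5,6,7}=0$, condition (U) requires that
$$\lambda_1,\quad\lambda_3,\quad\lambda_1\pm\lambda_4,\quad\lambda_3\pm\lambda_4,\quad\lambda_3+2\lambda_4,\quad3\lambda_1\pm(2\lambda_3+\lambda_4)$$
have modulus at most $8\pi$ (see Ref. [14] for these eigenvalues). Here the largest modulus is $3\lambda=8\pi$.

The second term of $V_4$ is non-negative and vanishes on neutral fields. Call its contribution $U_{\rm ch}$. A real rotation of the doublets and a choice of quadratic terms give
$$U=\big[E(X^2-Y^2-1)+2G\,X\!\cdot\!Y\big]^2+4\nu Y^2+U_{\rm ch},\qquad G=-\sqrt{r_D^2-E^2}.$$
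For $h=(c,s)$ in the $(x,y)$ plane, the equation $\mathcal Mh=h$ is equivalent to
$$E(cE+sG)=c,\qquad\nu=1-\frac{cG}{sE}.$$
By the implicit function theorem, the first equation has a solution $E=1+O(s)$. Then $\nu>0$, so (S) holds. Finally,
$$\kappa_\lambda=c\cos2\alpha+\frac{cG}{E}\sin2\alpha=1-2\sqrt{r_D^2-1}\,s+O(s^2).\qquad∎$$

**• Proof of Theorem 3.** With one doublet $u=0$, so (7) gives $f\cdot g\ge0$. Then (5) yields $\kappa_\lambda\ge c^3-rs^2$. Equality holds for (12) with $G=0$ and $F=-r$.

Without singlets $\sigma h=-h$, and (3) gives $|f-2q(n,h)|=1$. Hence $f\cdot q(n,h)\le1$, which means $f\cdot g\le s$. Inserting this into (5) proves the bound in (b). Under (U), equation (14) gives $|q(e,e)|\le r_D$. ∎

**• Proof of Theorem 4.** The custodial triplets of Ref. [15] form a traceless symmetric $4\times4$ matrix $\Sigma$, with squared norm $\mathrm{tr}\,\Sigma^2$. Choose $\alpha$ such that $1/r<s\le1/\sqrt2$ and $\kappa\le3-4s^2$. In this proof $c$ and $s$ are only parameters, and the fields carry their physical dimensions. Consider the point
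$$X=v_Xn,\qquad\Sigma=\frac{2v_\Sigma}{\sqrt3}\Big(nn^T-\frac14\Big),\qquad S=0,$$
with $v_X^2=(1-\frac85s^2)v^2$ and $v_\Sigma^2=\frac35s^2v^2$. It preserves custodial $O(3)$, so $\rho=1$. It gives the correct gauge boson masses because $v_X^2+\frac83v_\Sigma^2=v^2$. Its squared norm is $c^2v^2$.

Take (12) with $1\le G\le\cot\alpha$ and $F=-E$, and replace $X^2$ by $X^2+\mathrm{tr}\,\Sigma^2$. Define
$$V=\frac{m_h^2c^2v^2}{8}\,U\Big(\frac{\phi}{cv}\Big)+M^2\,\mathrm{tr}\Big[\Big(1+\frac S{sv}\Big)\Sigma-\frac{2v_\Sigma}{\sqrt3\,v_X^2}\Big(XX^T-\frac{X^2}4\Big)\Big]^2 .$$
Both terms are non-negative and vanish at the chosen point, so (S) holds.

The first term has a mass eigenstate $h$ of mass $m_h$. At distance $t$ along $h$ we have $S=st$, while $X$ and $\Sigma$ are both multiplied by $1+t/v$. The second term vanishes on this whole line. Being non-negative, it changes neither the eigenvalue equation for $h$ nor its self-coupling.

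All gauge boson and fermion masses scale as $1+t/v$ along the line, so their couplings to $h$ are those of the SM. The self-coupling is (13) divided by $c$:
$$\kappa_\lambda=\cos2\alpha+2s^2G^2 .$$
As $G$ varies, this covers $[1,3-4s^2]$. As before $E\le G$, so the first term obeys (P) with constant $G/c\le1/s<r$. Hence $V$ obeys (P) for small $M$. ∎

### Experiment:

**• Range left for the second stage.** In doublet–singlet sectors, $s^2$ is the relative tree-level deficit of $\sigma(e^+e^-\to Zh)$. The recoil method measures it independently of the Higgs decays. Evaluating Theorems 2(a) and 3 under (S) and (U), with $\epsilon=0$, gives the following limits on $\kappa_\lambda$, rounded to two decimals.

| Deficit $s^2$ | Any doublets and singlets | One doublet, any singlets | Doublets only |
|---|---|---|---|
| 0.2% | $0.37$ to $1.19$ | $\ge0.98$ | $\le1.01$ |
| 0.5% | $0.00$ to $1.48$ | $\ge0.95$ | $\le1.03$ |
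| 1% | $-0.41$ to $1.95$ | $\ge0.90$ | $\le1.06$ |
| 2% | $-1.00$ to $2.91$ | $\ge0.81$ | $\le1.12$ |

**• Large effects are realized.** The quartic part of (11) is $O(9)$ symmetric, with largest $s$-wave eigenvalue $|a_0|=11r^2/(12r_D^2)$. It obeys (U) for $r=4$. A deficit of 1% then gives $\kappa_\lambda=\kappa_-\simeq0.20$. A change in $\sigma(Zh)$ of the size of its projected error can thus accompany an 80% change in the self-coupling.

**• Discrimination of models.** Suppose the deficit is at most 1%. No number of extra singlets can lower $\kappa_\lambda$ by 10% through mixing, and no number of extra doublets can raise it by 7%. A larger tree-level shift of either sign therefore excludes one of these two infinite classes.

## 3 Outlook

For doublets and singlets, the first stage of an LC confines the tree-level self-coupling to an explicit interval. The extremal potentials show that, at per-cent accuracy on $\sigma(Zh)$, this interval remains much wider than the error of a direct measurement. With triplets, even exact SM values of all tree-level couplings to gauge bosons and fermions allow $\kappa_\lambda$ close to 3. This gives a quantitative form to the case made in Ref. [1] for a machine that goes beyond the Higgs-factory stage.

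The results have three limits. First, metastable vacua are not covered. Second, the extremal potentials establish what stability and bounded couplings permit. Some contain light or massless scalars, and we have not confronted them with direct searches or electroweak precision data. Third, loops of additional scalars can shift $\kappa_\lambda$ by order one when the quartic couplings are large [6,16], and our bounds do not include them.

A measurement outside the region found here would accordingly point to sizable loop effects, higher multiplets, a metastable vacuum, or physics beyond a perturbative renormalizable scalar sector. Extending the bounds to one loop is the natural next step.

## References

[1] S. Heinemeyer, *Progress for Higgs Bosons Physics at the LC*, plenary talk at LCWS 2011, Granada (arXiv, February 2012).

[2] *The Linear Collider Facility (LCF) at CERN*, arXiv:2503.24049; M. Berggren et al., arXiv:2603.19884.

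[3] R. S. Gupta, H. Rzehak and J. D. Wells, Phys. Rev. D 88 (2013) 055024, arXiv:1305.6397.

[4] L. Di Luzio, R. Gröber and M. Spannowsky, Eur. Phys. J. C 77 (2017) 788, arXiv:1704.02311.

[5] D. Jurčiukonis and L. Lavoura, JHEP 12 (2018) 004, arXiv:1807.04244.

[6] H. Bahl, J. Braathen, M. Gabelmann, S. Heinemeyer, K. Radchenko Serdula, A. Verduras Schaeidt and G. Weiglein, arXiv:2603.26633.

[7] D. Buttazzo, F. Sala and A. Tesi, JHEP 11 (2015) 158, arXiv:1505.05488.

[8] A. Efrati and Y. Nir, arXiv:1401.0935.

[9] G. Durieux, M. McCullough and E. Salvioni, JHEP 12 (2022) 148, arXiv:2209.00666.

[10] C.-Y. Chen, S. Dawson and I. M. Lewis, arXiv:1410.5488; *Resonant Multi-Scalar Production in the Generic Complex Singlet Model in the Multi-TeV Region*, arXiv:2403.18003, Appendix B.

[11] F. Abu-Ajamieh, arXiv:2611.01997.

[12] B. W. Lee, C. Quigg and H. B. Thacker, Phys. Rev. D 16 (1977) 1519.

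[13] D. Hilbert, Math. Ann. 32 (1888) 342.

[14] S. Kanemura, T. Kubota and E. Takasugi, Phys. Lett. B 313 (1993) 155; the complete list of eigenvalues appears in Eq. (47) of Ref. [5].

[15] H. Georgi and M. Machacek, Nucl. Phys. B 262 (1985) 463.

[16] S. Kanemura, Y. Okada, E. Senaha and C.-P. Yuan, Phys. Rev. D 70 (2004) 115002, hep-ph/0408364.
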